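\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\title[Algebraic infinite delooping without Koszulness]{The algebraic infinite delooping spectral sequence without the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\amod}{\mathcal{M}}
\newcommand{\qm}{\mathcal{QM}}
\newcommand{\qmgr}{\qm^{\mathrm{gr}}}
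\newcommand{\sing}{\mathscr{R}}
\newcommand{\stein}{\mathscr{L}}
\newcommand{\rcx}{\mathfrak{R}}
\newcommand{\indec}{\mathbf{q}}
\newcommand{\lder}{\mathbb{L}}
\newcommand{\lgth}[1]{^{[#1]}}
\newcommand{\vertic}{\mathfrak{v}}

\begin{document}

\begin{abstract}
Powell's algebraic infinite delooping spectral sequence recovers a bounded-below module over the mod $2$ Steenrod algebra from the derived functors of destabilization of its suspensions, together with their Dyer-Lashof action. A short proof of his theorem is given, which uses neither the Koszul property nor a basis of the Dyer-Lashof algebra. The anti-diagonal of the $E^2$-page is read off from the top of a normalized bar complex, and the abutment is found by cancelling summands in pairs.

The proof applies to every locally finite module. It also identifies the filtration of the abutment: its terms are the kernels of the iterates of the Singer differential, hence are cut out by explicit admissible Steenrod operations.
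\end{abstract}

\maketitle

\section{Introduction}

For a spectrum $X$, the mod $2$ homology $H_*(X)$ lies in the category $\amod$ of locally finite right modules over the Steenrod algebra $\cala$, whereas $H_*(\Omega^\infty X)$ is unstable and carries Dyer-Lashof operations. Under connectivity hypotheses, spectral sequences lead from each to the other: Miller \cite{Miller} starts from $H_*(\Omega^\infty X)$, and Kuhn and McCarty \cite{KMcC} from $H_*(X)$. Powell \cite{Powell} constructed a purely algebraic delooping spectral sequence that draws on both.

From the work of Kuhn and McCarty comes the object
\[
H_0\rcx M\cong\bigoplus_{i\geq 0}\Sigma^{-1}\Omega^\infty_i\Sigma^{1-i}M \qquad (M\in\amod),
\]
where the $\Omega^\infty_i$ are the derived functors of destabilization. It is the homology of a complex of free unstable modules $\sing V=\bigoplus_a\sing_aV$ over the Dyer-Lashof algebra, with differential determined by the Singer differential $d:M\to\sing_1\Sigma M$. The index $i$ is called the length, and $N\lgth{i}$ denotes the part of $N$ of length $i$.

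On the side of Miller's work are the derived functors $\lder_t\indec$ of the Dyer-Lashof indecomposables. Associated to these are the Steinberg functors $\stein_t\subset(\sing_1)^t$ and the Koszul differentials $\stein_tN\lgth{0}\to\stein_{t-1}N\lgth{1}$. All the definitions are recalled below.

For $M$ bounded below, parts (1) to (6) of the following are \cite[Theorem 1]{Powell}.

\begin{THM}\label{THM:main}
Let $M\in\amod$.
\begin{enumerate}
\item There is a second quadrant homological spectral sequence in $\amod$, natural in $M$, in which $d^r$ has bidegree $(r-1,-r)$ and
\[
E^2_{s,t}\cong\big(\lder_t\indec\,H_0\rcx\Sigma^{-s}M\big)\lgth{-s}.
\]
\item It converges strongly to $M$, which thereby acquires a natural exhaustive filtration $0=\vertic_{-1}M\subset\vertic_0M\subset\vertic_1M\subset\cdots$.
\item The anti-diagonal is given, naturally, by the kernel of the Koszul differential:
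\[
E^2_{-t,t}\cong\ker\big\{\stein_t\Sigma^{-1}\Omega^\infty\Sigma^{1+t}M\to\stein_{t-1}\Sigma^{-1}\Omega^\infty_1\Sigma^tM\big\}.
\]
\item The edge morphism of the row $t=0$ vanishes for $s\neq0$. For $s=0$ it is the inclusion of $\vertic_0M=\Sigma^{-1}\Omega^\infty\Sigma M$ in $M$.
\item If $s+t>0$, then $E^2_{s,t}=0$. This yields a second edge morphism $E^\infty_{-t,t}\hookrightarrow E^2_{-t,t}$.
\item If $s+t\neq0$, then $E^\infty_{s,t}=0$, while $E^\infty_{-t,t}\cong\vertic_tM/\vertic_{t-1}M$.
\item Write $\delta^t$ for the composite
\[
M\xrightarrow{\ d\ }\sing_1\Sigma M\xrightarrow{\sing_1d}(\sing_1)^2\Sigma^2M\to\cdots\to(\sing_1)^t\Sigma^tM.
\]
Then $\vertic_tM=\ker\delta^{t+1}$ and the second edge morphism is induced by $\delta^t$.
\end{enumerate}
\end{THM}

The only earlier proof known to the author is Powell's. It compares the two spectral sequences of a bicomplex, and derives (3) and (5) from the fact that a Koszul complex calculates $\lder_*\indec$ \cite[Section 5.6]{Powell}. That fact requires a third spectral sequence, for the length filtration, together with the Koszul property of the unstable Dyer-Lashof operations. The latter is adapted from Miller \cite{Miller} and rests on Priddy's theorem \cite{Priddy} on algebras with a Poincar\'e-Birkhoff-Witt basis.

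Here Powell's bicomplex is retained, in normalized form, and the rest is replaced by two observations.
\begin{itemize}
\item In length $n$, the normalized bar complex stops in homological degree $n$, and there its $n$ faces take values in $n$ different summands. This gives (3) and (5); see Lemma \ref{lem:diagonal}.
\item Apart from one copy of $M$, the summands of the bicomplex come in identical pairs. From one half to the other, the total differential is $1+\delta$, with $\delta$ locally nilpotent. Inverting $1+\delta$ gives the abutment and its filtration at once; see Proposition \ref{prop:cancel}.
\end{itemize}
Only one spectral sequence appears, namely that of the statement. Beyond textbook homological algebra, the sole input is Kuhn and McCarty's construction of $H_0\rcx$ (Proposition \ref{prop:KM}), which is needed to state the theorem and is likewise quoted in \cite{Powell}.

Both observations have classical models. The first is the analogue of the description of the diagonal homology of a graded algebra or module (see \cite{Priddy} and \cite[Chapter 1]{PP}); for trivial actions it also occurs as a step in \cite[Section 5.6]{Powell}. The second is a cancellation of the kind used in algebraic Morse theory \cite{JW,Sk}, and the series for $(1+\delta)^{-1}$ is that of the perturbation lemma of Brown and Gugenheim (see \cite{Sk}). Both are proved directly below.

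Part (7) makes the filtration explicit:

\begin{COR}\label{COR:filt}
Let $M\in\amod$ and $t\in\nat$.
\begin{enumerate}
\item A homogeneous element $x$ lies in $\vertic_tM$ if and only if $xSq^{i_1}\cdots Sq^{i_{t+1}}=0$ for all $(i_1,\ldots,i_{t+1})\in\nat^{t+1}$ such that
\[
i_k\geq2i_{k+1}\quad(1\leq k\leq t),\qquad i_1+\cdots+i_t+2i_{t+1}>|x|+t+1.
\]
\item There are inclusions $\vertic_tM\subset\Sigma^{-1}\vertic_t\Sigma M\subset\vertic_{t+1}M$.
\item The module $\vertic_tM$ has a natural filtration with $t+1$ subquotients, each of which becomes unstable after applying $\Sigma^{t+1}$.
\item If $M$ is $c$-connected and $e=\max\{c+t+1,-1\}$, then $\vertic_tM/\vertic_{t-1}M$ is $\big(2^t(e+1)-(t+2)\big)$-connected.
\end{enumerate}
\end{COR}

Together with Theorem \ref{THM:main}, this recovers \cite[Corollary 2]{Powell} and lowers the number of suspensions in (3) from $2^t$ to $t+1$. Theorem \ref{THM:main} is proved in Sections \ref{sect:bar} and \ref{sect:ss}, and Corollary \ref{COR:filt} in Section \ref{sect:filt}.

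\section{Preliminaries}
\label{sect:prelim}

This section fixes notation and recalls what is needed from \cite{KMcC}.

\subsection{Steenrod and Dyer-Lashof actions}

The ground field is $\field=\field_2$, and $0\in\nat$. Modules are $\zed$-graded by internal degree, with $|xSq^i|=|x|-i$. A module is $c$-connected if it vanishes in degrees $\leq c$, and is unstable if $xSq^i=0$ whenever $2i>|x|$.

\begin{nota}
Write
\begin{enumerate}
\item $\amod$ for the category of right $\cala$-modules in which each element generates a finite-dimensional submodule, and $\sigma x\in\Sigma M$ for the suspension of $x\in M$;
\item $\Omega^\infty M$ for the largest unstable submodule of $M\in\amod$, and $\Omega^\infty_i$ for the right derived functors of $\Omega^\infty$;
\item $\qm$ for the category of objects of $\amod$ with linear operations $Q^j$ of degree $j$ (for $j\in\zed$) that satisfy the Dyer-Lashof Adem relations, the Nishida relations and the instability condition $Q^jx=0$ for $j<|x|$;
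\item $\qmgr$ for the category of $N\in\qm$ with a length grading, that is, a decomposition $N=\bigoplus_{b\in\nat}N\lgth{b}$ in $\amod$ such that $Q^jN\lgth{b}\subset N\lgth{b+1}$.
\end{enumerate}
\end{nota}

The Dyer-Lashof Adem relations are homogeneous quadratic, and the Nishida relations preserve the number of operations $Q^j$. Their coefficients, for which see \cite{KMcC}, play no part here.

The forgetful functor $\qm\to\amod$ has a left adjoint $\sing=\bigoplus_{a\in\nat}\sing_a$. The vector space $\sing_aM$ is generated by the symbols $Q^{j_1}\cdots Q^{j_a}x$, linear in $x\in M$, subject to the Adem and instability relations \cite[Section 1.3]{KMcC}. Thus $\sing_0M=M$, the index $a$ is a length grading, and concatenation gives the monad multiplication $\mu:\sing_a\sing_b\to\sing_{a+b}$. For $N\in\qmgr$, the action gives morphisms $\alpha:\sing_aN\lgth{b}\to N\lgth{a+b}$ in $\amod$; the summand $\sing_aN\lgth{b}$ of $\sing N$ is assigned length $a+b$.

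\begin{lem}\label{lem:sing}
Let $a\in\nat$ and $M\in\amod$.
\begin{enumerate}
\item The functor $\sing_a$ is exact and preserves direct sums.
\item If $M$ is concentrated in degrees $\geq m$, then $\sing_aM$ is concentrated in degrees $\geq2^am$.
\item As a vector space, $\sing_1M=\bigoplus_{m\in\zed}\bigoplus_{j\geq m}Q^jM_m$, and each $Q^jM_m$ in this sum is a copy of $M_m$.
\end{enumerate}
\end{lem}

\begin{proof}
The presentation gives a natural isomorphism of vector spaces $\sing_aM\cong\bigoplus_m\sing_a(\Sigma^m\field)\otimes M_m$, whence (1). By instability, $Q^jy\neq0$ forces $|Q^jy|\geq2|y|$, whence (2). There are no Adem relations in length one, whence (3).
\end{proof}

\subsection{The functor $H_0\rcx$}

The following result has its origins in work of Singer, Goerss, and Lannes and Zarati; see \cite{KMcC} for the history.

\begin{prop}[{\cite[Theorem 1.16]{KMcC}; see also \cite[Section 2]{Kuhn}}]\label{prop:KM}
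For $M\in\amod$, the formula
\[
d(Q^{j_1}\cdots Q^{j_b}x)=\sum_{i\geq0}Q^{j_1}\cdots Q^{j_b}Q^{i-1}\sigma(xSq^i)
\]
defines a natural morphism $d:\sing M\to\sing\Sigma M$ in $\qm$, with $d\circ d=0$. The homology of
\[
\sing_{b-1}\Sigma^{-1}M\xrightarrow{\ d\ }\sing_bM\xrightarrow{\ d\ }\sing_{b+1}\Sigma M
\]
is naturally isomorphic to $\Sigma^{-1}\Omega^\infty_b\Sigma^{1-b}M$ (here $\sing_{-1}=0$).
\end{prop}

\begin{defn}
Let $H_0\rcx M\in\qmgr$ be the homology of $\sing\Sigma^{-1}M\to\sing M\to\sing\Sigma M$, with the operations and the length grading inherited from $\sing M$.
\end{defn}

In length zero, the isomorphism is an equality of submodules of $M$:
\begin{equation}\label{eqn:ker}
\ker\{d:M\to\sing_1\Sigma M\}=\Sigma^{-1}\Omega^\infty\Sigma M.
\end{equation}
Indeed, the kernel is a submodule and, by Lemma \ref{lem:sing}(3), $dx=0$ exactly when $xSq^i=0$ for all $i$ with $2i>|\sigma x|$.

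\subsection{The Steinberg functors}

The following definitions are those of \cite[Section 5]{Powell}.

\begin{defn}\label{def:stein}
For $V\in\amod$ and $t\in\nat$, set
\[
\stein_tV:=\bigcap_{0<i<t}\ker\big\{(\sing_1)^tV\xrightarrow{\ \mu\ }(\sing_1)^{i-1}\sing_2(\sing_1)^{t-i-1}V\big\}\subset(\sing_1)^tV,
\]
so that $\stein_0V=V$ and $\stein_1V=\sing_1V$; also set $\stein_{-1}V:=0$. For $N\in\qmgr$ and $t>0$, the Koszul differential is the composite
\[
\stein_tN\lgth{0}\subset\stein_{t-1}\sing_1N\lgth{0}\xrightarrow{\stein_{t-1}\alpha}\stein_{t-1}N\lgth{1},
\]
which is the restriction of $(\sing_1)^{t-1}\alpha$. For $t=0$ it is zero.
\end{defn}

\section{The derived functors of $\indec$ in top degree}
\label{sect:bar}

This section contains the first of the two observations.

\subsection{The normalized bar complex}

For $N\in\qmgr$, put $\indec N:=N/\sum_jQ^jN$. The relative derived functors $\lder_t\indec$ are those of the comonad $\sing$: they are the homology of the simplicial length-graded $\cala$-module $\indec\sing^{\bullet+1}N$.

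This has $t$th term $\sing^tN$. The face $\partial_0$ projects the leftmost factor $\sing$ onto $\sing_0$; for $0<i<t$, the face $\partial_i$ applies $\mu$ to the factors $i$ and $i+1$; the face $\partial_t$ applies $\alpha$. The degeneracies insert a factor $\sing_0$.

Dividing by the degenerate subcomplex does not change the homology \cite[Lemma 8.3.7 and Theorem 8.3.8]{Weibel}. Hence $\lder_*\indec N$ is the homology of the complex $B_*N$ given by
\begin{equation}\label{eqn:bar}
(B_tN)\lgth{n}=\bigoplus_{\substack{a_1+\cdots+a_t+b=n\\ a_i\geq1,\ b\geq0}}\sing_{a_1}\cdots\sing_{a_t}N\lgth{b},
\qquad
\partial=\partial_1+\cdots+\partial_t.
\end{equation}
The face $\partial_0$ does not contribute, since $a_1\geq1$.

\subsection{The top homology}

\begin{lem}\label{lem:diagonal}
For $N\in\qmgr$, both $(B_tN)\lgth{n}$ and $(\lder_t\indec N)\lgth{n}$ vanish when $t>n$, and there is a natural isomorphism
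\[
(\lder_t\indec N)\lgth{t}\cong\ker\big\{\stein_tN\lgth{0}\to\stein_{t-1}N\lgth{1}\big\}.
\]
\end{lem}

\begin{proof}
For $t>n$ the sum in \eqref{eqn:bar} is empty. It follows that $(\lder_t\indec N)\lgth{t}$ is the kernel of $\partial$ on $(B_tN)\lgth{t}=(\sing_1)^tN\lgth{0}$. This settles the case $t=0$. For $t>0$, the target of $\partial$ is
\[
(B_{t-1}N)\lgth{t}=\Big(\bigoplus_{0<i<t}(\sing_1)^{i-1}\sing_2(\sing_1)^{t-i-1}N\lgth{0}\Big)\oplus(\sing_1)^{t-1}N\lgth{1},
\]
and $\partial_i$ maps to the $i$th of these $t$ summands. Thus $\ker\partial=\bigcap_{i=1}^t\ker\partial_i$. By Definition \ref{def:stein}, the first $t-1$ kernels intersect in $\stein_tN\lgth{0}$, on which $\partial_t$ is the Koszul differential.
\end{proof}

\section{The spectral sequence}
\label{sect:ss}

Fix $M\in\amod$. The homology of a total complex is calculated by hand; filtering this complex then gives the theorem.

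\subsection{The bicomplex}

\begin{nota}
For $t,b\in\nat$ and integers $a_1,\ldots,a_t\geq1$, write
\[
C(a_1,\ldots,a_t;b):=\sing_{a_1}\cdots\sing_{a_t}\sing_b\Sigma^nM,\quad\text{where } n=a_1+\cdots+a_t+b.
\]
Let $C_{-n,t}=(B_t\sing\Sigma^nM)\lgth{n}$ be the direct sum of these modules for given $n$ and $t$.
\end{nota}

The bar differential gives $\partial:C_{s,t}\to C_{s,t-1}$. The Singer differential gives
\[
d:C(a_1,\ldots,a_t;b)\to C(a_1,\ldots,a_t;b+1),
\]
hence $d:C_{s,t}\to C_{s-1,t}$. The two commute, because $d$ is a morphism of $\qm$. So $C$ is a bicomplex in $\amod$, natural in $M$ and concentrated in the region $0\leq t\leq-s$.

Let $T$ be its total complex, formed using direct sums, with differential $D=\partial+d$. Then
\begin{equation}\label{eqn:T0}
T_k=0\quad\text{for }k>0,\qquad T_0=\bigoplus_{t\in\nat}C_{-t,t}=\bigoplus_{t\in\nat}(\sing_1)^t\Sigma^tM.
\end{equation}

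\subsection{Cancelling the summands}

Decompose $T$ as a module:
\[
T=M\oplus X\oplus Y,
\]
where $M=C_{0,0}$ is the summand with $t=b=0$, where $X$ is the sum of the summands with $t\geq1$ and $b=0$, and where $Y$ is the sum of those with $b\geq1$. The image of $D$ lies in $X\oplus Y=\bigoplus_{s<0}C_{s,*}$, so the projection $\pi:T\to M$ is a chain map, with $M$ placed in homological degree zero.

On a summand of $X$, the last face
\[
\partial_t:C(a_1,\ldots,a_t;0)\to C(a_1,\ldots,a_{t-1};a_t)
\]
is the identity map of $\sing_{a_1}\cdots\sing_{a_t}\Sigma^nM$. Each summand of $Y$ occurs exactly once as a target, so these faces form an isomorphism $\theta:X\to Y$.

\begin{defn}
Let $\delta:=\theta^{-1}d:M\oplus X\to X$.
\end{defn}

Explicitly, $\delta$ is the map $\sing_{a_1}\cdots\sing_{a_t}d$ from $C(a_1,\ldots,a_t;0)$ to $C(a_1,\ldots,a_t,1;0)$. In particular, its $t$th power restricts on $M$ to the morphism $\delta^t:M\to C_{-t,t}$ of Theorem \ref{THM:main}(7).

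\begin{lem}\label{lem:nilp}
Every element of $M\oplus X$ is annihilated by some power of $\delta$.
\end{lem}

\begin{proof}
An element involves only finitely many elements of $M$, and these generate a finite-dimensional submodule. By naturality, one may therefore suppose that $M$ is concentrated in degrees $\geq m$, for some $m\in\zed$. By Lemma \ref{lem:sing}(2), $C_{-n,*}$ is then concentrated in internal degrees $\geq2^n(m+n)$, a bound which tends to infinity with $n$. But $\delta$ preserves the internal degree and increases $n$ by one.
\end{proof}

\begin{prop}\label{prop:cancel}
The projection $\pi:T\to M$ is a quasi-isomorphism. For $x\in M$, the unique cycle of $T_0$ that projects to $x$ is the finite sum $\sum_{k\geq0}\delta^kx$.
\end{prop}

\begin{proof}
Let $p:T\to Y$ be the projection. The faces other than the last send $X$ into $X$, while $\partial$ vanishes on $M$. Hence
\begin{equation}\label{eqn:pD}
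pD=\theta(1+\delta)\ \text{ on }X,\qquad pD=\theta\delta\ \text{ on }M.
\end{equation}
By Lemma \ref{lem:nilp}, $1+\delta$ is an automorphism of $X$, with inverse $\sum_{k\geq0}\delta^k$. Thus $pD:X\to Y$ is bijective. This means that $D$ is injective on $X$ and that
\[
\ker\pi=X\oplus Y=X\oplus DX.
\]
The cycles of $\ker\pi$ are therefore exactly the elements of $DX$. So $\ker\pi$ is acyclic and $\pi$ is a quasi-isomorphism.

By \eqref{eqn:T0}, $H_0T$ is the module of cycles in $T_0\subset M\oplus X$. Hence $x$ lifts to a unique cycle $x+w\in T_0$, with $w\in X$. By \eqref{eqn:pD}, the equation $pD(x+w)=0$ reads $(1+\delta)w=\delta x$, so that $w=\sum_{k\geq1}\delta^kx$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}

Consider the spectral sequence of the filtration of $T$ by the subcomplexes $F_jT:=\bigoplus_{t\leq j}C_{*,t}$, indexed so that $E^0_{s,t}=C_{s,t}$. It is natural in $M$ and lies in the second quadrant. The differential $d^r$ lowers $t$ by $r$ and $s+t$ by one, so it has bidegree $(r-1,-r)$.

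\smallskip
\emph{Part (1).} The differential on $E^0$ is $d$. The functors $\sing_{a_1}\cdots\sing_{a_t}$ are exact, so
\[
E^1_{-n,t}\cong(B_tH_0\rcx\Sigma^nM)\lgth{n}.
\]
The differential on $E^1$ is induced by $\partial$. It is the bar differential of $H_0\rcx\Sigma^nM$, since the operations on the latter are inherited from $\sing\Sigma^nM$. This identifies $E^2$.

\smallskip
\emph{Parts (3) and (5).} Apply Lemma \ref{lem:diagonal} to $N=H_0\rcx\Sigma^nM$, for which Proposition \ref{prop:KM} gives
\[
N\lgth{0}=\Sigma^{-1}\Omega^\infty\Sigma^{1+n}M,\qquad N\lgth{1}\cong\Sigma^{-1}\Omega^\infty_1\Sigma^nM.
\]
This gives (3) and the vanishing in (5). A differential with target $E^r_{-t,t}$ starts in total degree one, hence is zero. Therefore $E^\infty_{-t,t}\subset E^2_{-t,t}$.

\smallskip
\emph{Parts (2) and (6).} The filtration is exhaustive and $F_{-1}T=0$. For such a filtration, the classical convergence theorem \cite[Theorem 5.5.1]{Weibel} gives
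\[
E^\infty_{s,t}\cong F_tH_{s+t}T/F_{t-1}H_{s+t}T,
\]
where $F_tH_*T$ is the image of $H_*F_tT$. This filtration of $H_*T$ is exhaustive, and it is Hausdorff and complete because it begins with zero; so the convergence is strong. By Proposition \ref{prop:cancel}, $H_*T$ is $M$, concentrated in degree zero. Setting $\vertic_tM:=F_tH_0T\subset M$ gives (2) and (6).

\smallskip
\emph{Part (4).} The edge morphism $E^2_{s,0}\twoheadrightarrow E^\infty_{s,0}\subset H_sT$ is induced by the inclusion $F_0T\subset T$. For $s\neq0$ its target is zero. For $s=0$ its source is the submodule \eqref{eqn:ker} of $C_{0,0}=M$, on which $\pi$ is the inclusion.

\smallskip
\emph{Part (7).} An element $x$ lies in $\vertic_tM$ precisely when the unique cycle above it, $\sum_k\delta^kx$, lies in $F_tT$. Since $\delta^kx\in C_{-k,k}$, this happens if and only if $\delta^{t+1}x=0$. In that case, the image of $x$ in $E^2_{-t,t}\subset C_{-t,t}$ is the class of this cycle modulo $F_{t-1}T$, which is $\delta^tx$.
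\qed

\begin{rem}
\
\begin{enumerate}
\item If $M$ is bounded below, the estimate in the proof of Lemma \ref{lem:nilp} shows that only finitely many $C_{s,t}$ are non-zero in each internal degree. In each internal degree, the spectral sequence then stabilizes at a finite page.
\item The bicomplex of \cite[Section 9.1]{Powell} is the unnormalized version of $C$. The quotient map to $C$ respects the filtrations and the augmentations to $M$, and induces an isomorphism on $E^2$. So the spectral sequence above agrees with Powell's from $E^2$ onwards, and $\vertic_tM$ is his filtration.
\item The Koszul property remains useful for calculating $E^2_{s,t}$ when $s+t<0$, since it supplies a complex smaller than \eqref{eqn:bar}. That refinement is not part of Theorem \ref{THM:main} and is not reproved here.
\end{enumerate}
\end{rem}

\section{The filtration in terms of Steenrod operations}
\label{sect:filt}

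The consequences of the equality $\vertic_tM=\ker\delta^{t+1}$ are drawn in this section, which is not needed for Theorem \ref{THM:main}.

\subsection{The iterated Singer differential}

\begin{nota}
For $I=(i_1,\ldots,i_n)\in\nat^n$ and $1\leq k\leq n$, write
\[
Sq^I:=Sq^{i_1}\cdots Sq^{i_n},\qquad\lambda_k(I):=i_1+\cdots+i_{k-1}+2i_k-k.
\]
The sequence $I$ is admissible if $i_k\geq2i_{k+1}$ for $1\leq k<n$. Zero entries are allowed.
\end{nota}

\begin{prop}\label{prop:adm}
Let $x\in M$ be homogeneous and $n\geq1$. Then $\delta^nx=0$ if and only if $xSq^I=0$ for all admissible $I\in\nat^n$ with $\lambda_n(I)>|x|$.
\end{prop}

\begin{proof}
Call $I\in\nat^n$ \emph{large} if $\lambda_k(I)>|x|$ for all $k$. In $(\sing_1)^n\Sigma^nM$ one has
\[
\delta^nx=\sum_{I\in\nat^n}Q^{i_1-1}\cdots Q^{i_n-1}\sigma^n(xSq^I).
\]
Here $Q^{i_k-1}$ is applied to an element of degree $|x|-\sum_{j\leq k}(i_j-1)$, and this degree is at most $i_k-1$ exactly when $\lambda_k(I)>|x|$. By Lemma \ref{lem:sing}(3), applied $n$ times, $\delta^nx=0$ if and only if $xSq^I=0$ for every large $I$.

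Since $\lambda_k(I)-\lambda_{k+1}(I)=i_k-2i_{k+1}+1$, an admissible $I$ is large if and only if $\lambda_n(I)>|x|$. It remains to express $Sq^I$, for $I$ large, as a sum of monomials indexed by large admissible sequences.

Suppose that $(i_k,i_{k+1})=(a,b)$ with $a<2b$. Apply the Adem relation
\[
Sq^aSq^b=\sum_{0\leq l\leq a/2}\binom{b-l-1}{a-2l}Sq^{a+b-l}Sq^l,
\]
which also holds for $a=0$. In a non-zero term, $l<b$ and $b+l\geq a+1$. Let $J$ be obtained from $I$ by substituting $(a+b-l,l)$ for $(a,b)$. Then $\lambda_j(J)=\lambda_j(I)$ for $j\notin\{k,k+1\}$, and
\[
\lambda_k(J)=\lambda_k(I)+2(b-l),\qquad\lambda_{k+1}(J)=\lambda_k(I)+(b+l-a-1).
\]
So $J$ is large. It has the same length and sum as $I$ and is lexicographically greater, so the rewriting terminates.
\end{proof}

\begin{prop}\label{prop:recursion}
For $t\in\nat$, let $W:=\Sigma^{-1}\vertic_t\Sigma M\subset M$. Then $W\subset\vertic_{t+1}M$ and
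\[
\vertic_{t+1}M/W=\Sigma^{-1}\Omega^\infty\Sigma(M/W).
\]
\end{prop}

\begin{proof}
Indicating the module by a subscript, $\delta^{t+2}_M=\sing_1(\delta^{t+1}_{\Sigma M})\circ d_M$. As $\sing_1$ is exact, the kernel of $\sing_1(\delta^{t+1}_{\Sigma M})$ is $\sing_1\Sigma W$. So $\vertic_{t+1}M$ is the kernel of the composite
\[
M\xrightarrow{d_M}\sing_1\Sigma M\to\sing_1\Sigma(M/W).
\]
By naturality, this composite is the projection $M\to M/W$ followed by $d_{M/W}$. Now apply \eqref{eqn:ker} to $M/W$.
\end{proof}

\subsection{Proof of Corollary \ref{COR:filt}}

Part (1) is Proposition \ref{prop:adm} for $n=t+1$. The conditions that it imposes on $\sigma x$ are among those imposed on $x$, which gives the first inclusion of (2). The second inclusion is contained in Proposition \ref{prop:recursion}. That proposition also gives (3) by induction on $t$, since $\Sigma\vertic_0M$ is unstable and suspension preserves instability.

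For (4), let $x\in\vertic_tM\setminus\vertic_{t-1}M$ be homogeneous. One has to show that
\[
|x|\geq-(t+1)\quad\text{and}\quad|x|\geq2^t(c+t+2)-(t+1).
\]
The first inequality follows from (1), applied to the zero sequence, because $x\neq0$. For $t=0$, the second is the hypothesis on $M$. For $t>0$, since $x\notin\vertic_{t-1}M$, part (1) provides an admissible $I\in\nat^t$ such that $y:=xSq^I\neq0$ and $i_t\geq|y|+t+1$. By admissibility,
\[
|x|\geq|y|+(2^t-1)i_t\geq2^t(|y|+t+1)-(t+1),
\]
and $|y|\geq c+1$.
\qed

\subsection{Examples}

\begin{exam}
Let $N$ be unstable and $M=\Sigma^{-(t+1)}N$. Iterating Corollary \ref{COR:filt}(2) gives $M=\Sigma^{-t}\vertic_0\Sigma^tM\subset\vertic_tM$, so the filtration stops by stage $t$. The case $t=1$ is obtained in \cite[Section 10.1]{Powell} by a calculation of the $E^2$-page.
\end{exam}

\begin{exam}
Let $M=\Sigma^n\cala^*$, with $n\in\zed$, be the dual of the free left $\cala$-module on a class $\iota_n$ of degree $n$. By Corollary \ref{COR:filt}(1), $\vertic_tM$ is the annihilator of the elements $Sq^Ia\,\iota_n$, where $a\in\cala$ is homogeneous, $I\in\nat^{t+1}$ is admissible and $i_{t+1}>|a|+n+t+1$. This is the inequality that governs the decomposition of admissible sequences in \cite[Section 10.2]{Powell}.
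\end{exam}

\end{document}
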